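\documentclass[12pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[a4paper,textwidth=17cm,top=2.5cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\BB}{BB}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Ball}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\tpi}{2\pi\sqrt{-1}}

\title{Baum--Bott Cycles and the Poincar\'e--Lelong Formula}
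\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S65; Secondary 14C15, 14C17, 32C30}
\keywords{Baum--Bott residues, holomorphic foliations, Chow groups,
closed rational one-forms, Poincar\'e--Lelong formula}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Barbassa on codimension-one
foliations of smooth complex projective varieties: the algebraicity of
all Baum--Bott residues, and the formula for the Chow discrepancy of a
closed rational one-form. Both are deduced from the original definition
of the residues and the Poincar\'e--Lelong formula. The first proof needs
no Nash residues or localized Chern characters. The second needs no
blow-ups or Grothendieck residues, and it determines the Baum--Bott cycle
itself, before passing to rational equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F$ be a foliation of codimension $q$ on a smooth connected complex
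projective variety $X$ of dimension $n\geq2$. It is given by an
involutive subsheaf $T_\F\subset T_X$ whose quotient $N_\F$ is
torsion-free of rank $q$. This quotient is a vector bundle exactly
outside the singular locus $S$, a closed subset of codimension at least
two.

Give the Chern class $c_j$ degree $j$, and let
$\varphi\in\C[c_1,c_2,\ldots]$ be homogeneous of degree $d$, with
$q<d\leq n$. Baum and Bott~\cite{BB} showed that $\varphi(N_\F)$ is
Poincar\'e dual to a sum of residues
\[
  \Res_\varphi(\F,S_\alpha)\in H_{2n-2d}(S_\alpha;\C),
\]
one for each connected component $S_\alpha$ of $S$. Sert\"oz~\cite{Sertoz}
and Brasselet and Suwa~\cite{BS} compared these classes with residues on
the Nash modification. Corr\^ea and Louren\c{c}o~\cite{CL} computed them
in degree $q+1$ by Grothendieck residues, Kaufmann, L\"ark\"ang and
Wulcan~\cite{KLW} represented them by currents supported on $S$, and
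Corr\^ea and Seade~\cite{CS} recently treated the question of their
rationality.

Barbassa~\cite{Barbassa} studied the residues in Chow groups. A residue
is called \emph{algebraic} when it is the homology class of an element
of $\CH_{n-d}(S_\alpha)_\C$. The purpose of this note is to give simpler
proofs of the two main theorems of~\cite{Barbassa}. The first is the
following.

\medskip
\noindent\textbf{Theorem A} (Barbassa)\textbf{.}
If $\F$ has codimension one, then $\Res_\varphi(\F,S_\alpha)$ is
algebraic for all $\alpha$ and all homogeneous
$\varphi\in\C[c_1,c_2,\ldots]$ of degree $2\leq d\leq n$.
\medskip

As in~\cite{Barbassa}, we treat separately the powers of $c_1$ and the
ideal $(c_2,c_3,\ldots)$. For the ideal, the proof there combines the
graph construction of localized Chern characters, their comparison with
relative topological $K$-theory, and the formula of Brasselet and Suwa.
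We instead make the differentials of a resolution of $N_\F$ triangular
on a birational model, and read off the residue from the zero divisors
of the diagonal entries. The idea is that of Iversen's splitting
principle for complexes~\cite{Iversen}; we prove the form of it that we
need.

In codimension one, the residues of $c_1^2$ form a cycle
$\sum_Z\BB(\F,Z)\,Z$ with complex coefficients, where $Z$ runs over the
irreducible components of $S$ of codimension two. The \emph{Chow
discrepancy} of~\cite{Barbassa} is
\[
  \Delta(\F)=c_1(N_\F)^2-\sum_Z\BB(\F,Z)[Z]\in\CH^2(X)_\C .
\]
Let $\eta$ be a nonzero closed rational one-form and $\F_\eta$ the
foliation defined by its kernel. Write
\[
  D=(\eta)_\infty-(\eta)_0=\sum_i m_iD_i,
\]
with distinct prime divisors $D_i$ and nonzero integers $m_i$. Let
$\lambda_i$ be the residue of $\eta$ along $D_i$, which is nonzero when
$m_i=1$, and put
\[
  \Res(\eta)=\sum_i\lambda_iD_i
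  \qquad\text{and}\qquad
  B_\eta=\sum_{m_i=1}\lambda_i^{-1}D_i .
\]

\medskip
\noindent\textbf{Theorem B} (Barbassa)\textbf{.}
Every nonzero closed rational one-form $\eta$ on $X$ satisfies
\[
  \Delta(\F_\eta)=\Res(\eta)\cdot B_\eta\quad\text{in }\CH^2(X)_\C .
\]
This class lies in $\Pic^0(X)_\C\cdot\CH^1(X)_\C$, so it is
algebraically trivial.
\medskip

The proof in~\cite{Barbassa} reduces the singularities of $\eta$ by
principalization, embedded resolution and elimination of
resonances~\cite{FD,Pereira}. It then uses Pereira's results on the
zeros and the irregular divisor of the resulting form, and computes a
residue for each type of crossing. We stay on $X$ and examine $\eta$
only at the generic point of each $D_i$. This yields an equality of
cycles
\begin{equation}\label{eq:intro}
  \sum_Z\BB(\F_\eta,Z)\,Z=\sum_i m_i\,D_i\cdot(D-G_i),
\end{equation}
where $G_i=\lambda_i^{-1}\Res(\eta)$ if $m_i=1$, and $G_i$ is a multiple
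of a principal divisor otherwise. The formula of Theorem~B is the image
of~\eqref{eq:intro} in the Chow group.

The first step towards~\eqref{eq:intro} is known. It is a case of
Brunella's expression of the Baum--Bott index through the variation
indices of Khanedani and Suwa~\cite{KS}; see
\cite[Proposition~8]{Brunella} for surfaces and Fern\'andez-P\'erez and
T\'amara \cite[Theorem~6.2]{FT} for higher dimensions. We include a short
proof. What we add is that the variation indices along $D_i$ are the
intersection multiplicities of $D_i$ with one global divisor, namely
$D-G_i$.

Theorem~B has the following consequence, also due to Barbassa.

\medskip
\noindent\textbf{Corollary C.}
The discrepancy $\Delta(\F_\eta)$ vanishes for all nonzero closed
rational one-forms $\eta$ on $X$ if and only if $h^1(X,\OO_X)=0$.
\medskip

Section~2 contains the definition of the residues and the integration
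lemma on which both proofs rest. Theorem~A is proved in Section~3.
Theorem~B and Corollary~C are proved in Section~4, which is independent
of Section~3.

\section{Baum--Bott residues and localization on divisors}

\subsection{The definition of the residues}
We use the construction of \cite[\S\S5--7]{BB}, summarized in
\cite[\S3.1]{KLW}. Put $U=X\setminus S$, and fix a resolution by
algebraic vector bundles
\[
  0\longrightarrow E_r\longrightarrow\cdots\longrightarrow E_0
  \longrightarrow N_\F\longrightarrow0 .
\]
Let $V$ be an open neighborhood of $S$ that deformation retracts onto
$S$. It can be taken arbitrarily small.

A family $\nabla=(\nabla_i)$ of smooth connections on the $E_i$ has the
total Chern form $c(\nabla)=\prod_i c(\nabla_i)^{(-1)^i}$, and hence
defines a closed form $\varphi(\nabla)$. We call the family
\emph{compatible} if it commutes with the differentials outside a compact
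subset of $V$ containing $S$. Outside that set it induces a connection
$\nabla^N$ on $N_\F$, and $c(\nabla)=c(\nabla^N)$ there
\cite[Lemma~4.22]{BB}. The family is \emph{fitted} if moreover $\nabla^N$
is \emph{basic}, that is, of type $(1,0)$ with
$\nabla^N_v\overline w=\overline{[v,w]}$ for $v\in T_\F$ and $w\in T_X$.

Fitted families exist. For such a family and $q<d\leq n$, Bott's
vanishing theorem says that $\varphi(\nabla)$ has compact support in $V$.
Its Poincar\'e dual is the class
$\Res_\varphi(\F)\in H_{2n-2d}(V;\C)=H_{2n-2d}(S;\C)$ determined by
\begin{equation}\label{eq:def}
  \langle\Res_\varphi(\F),\psi\rangle=\int_V\varphi(\nabla)\wedge\psi
  \qquad\text{for all closed $(2n-2d)$-forms $\psi$ on $V$.}
\end{equation}
This class is independent of the choices, and its components are the
residues $\Res_\varphi(\F,S_\alpha)$.

Since $\dim S\leq n-2$, the components of $S$ of codimension two give a
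basis of $H_{2n-4}(S;\C)$. For $q=1$ we may therefore define the numbers
$\BB(\F,Z)$ by
\begin{equation}\label{eq:coeff}
  \Res_{c_1^2}(\F)=\sum_Z\BB(\F,Z)[Z].
\end{equation}
We set $\BB(\F,Z)=0$ for a codimension-two subvariety $Z\not\subset S$.

\subsection{The Poincar\'e--Lelong formula}
For a nonzero meromorphic function $f$ on a connected complex manifold,
the form $df/f$ is locally integrable, and its differential as a current
is $\tpi\,[\dv f]$; see \cite[Chapter~3, \S2]{GH}. We use this as follows.

\begin{lemma}\label{lem:PL}
Let $M$ be a complex manifold of dimension $k$. Let $s$ be a generically
nonzero meromorphic section of a holomorphic line bundle on $M$ with a
smooth connection $\nabla$, and let $\psi$ be a closed smooth
$(2k-2)$-form. If $(\nabla s/s)\wedge\psi$ vanishes outside a compact
set, then
\[
  \int_M c_1(\nabla)\wedge\psi=\int_{\dv s}\psi,
\]
and both integrands have compact support.
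\end{lemma}

\begin{proof}
In a holomorphic frame $e$, write $s=fe$ and $\nabla e=-\beta\otimes e$.
Then
\begin{equation}\label{eq:frame}
  \frac{\nabla s}{s}=\frac{df}{f}-\beta
  \qquad\text{and}\qquad
  c_1(\nabla)=\frac{d\beta}{\tpi}.
\end{equation}
Hence $[\dv s]\wedge\psi-c_1(\nabla)\wedge\psi$ is the differential of
the compactly supported current $(\nabla s/s)\wedge\psi/(\tpi)$. Outside
the support of this current, the smooth form $c_1(\nabla)\wedge\psi$
equals a current carried by a hypersurface, so both vanish there. Now
evaluate on the constant function~$1$.
\end{proof}

\section{Algebraicity of the residues}

\subsection{Triangular form of a resolution}
For a birational morphism $\pi\colon Y\to X$, put $T=\pi^{-1}(S)$ and
$W=\pi^{-1}(V)$. Over $Y\setminus T$ the complex $\pi^*E_\bullet$ resolves
a vector bundle of rank $q$. We define compatible families on
$\pi^*E_\bullet$ as before, with $(W,T)$ in place of $(V,S)$.

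\begin{lemma}\label{lem:split}
There are a birational morphism $\pi\colon Y\to X$ with $Y$ smooth and
projective, a vector bundle $Q$ of rank $q$ on $Y$, and finitely many
maps of line bundles $s_j\colon A_j\to A'_j$, invertible outside $T$,
such that
\begin{equation}\label{eq:split}
  c(\pi^*E_\bullet)=c(Q)\prod_j
  \left(\frac{1+a'_j}{1+a_j}\right)^{\epsilon_j},
  \qquad a_j=c_1(A_j),\quad a'_j=c_1(A'_j),\quad\epsilon_j=\pm1 .
\end{equation}
This identity holds in $\CH^*(Y)$. It also holds between Chern forms, for
some compatible family $\nabla'$ on $\pi^*E_\bullet$ and some connections
on $Q,A_j,A'_j$ that make every $s_j$ parallel outside a compact subset
of $W$.
\end{lemma}

\begin{proof}
Over $U$, let $K_i\subset E_i$ be the image of $E_{i+1}$, with $K_r=0$,
and put $K_{-1}=N_\F|_U$. These are vector bundles, and
$E_i/K_i\simeq K_{i-1}$. For $i\geq0$, choose a complete flag in the
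generic fiber of $K_i$. For $i\geq1$, the flag of $K_i$ followed by the
preimage of the flag of $K_{i-1}$ is a complete flag in the generic fiber
of $E_i$. In $E_0$ we keep only the flag of $K_0$. Together these flags
form a rational section of a product of flag bundles over $X$. Let $Y$ be
a projective desingularization~\cite{Hironaka} of the closure of its
image.

On $Y$ the flags extend to flags of subbundles of the $\pi^*E_i$. The
member $\widetilde K_i$ corresponding to $K_i$ equals $\pi^*K_i$ on a
dense open set, hence on all of $Y\setminus T$. Again by density, the
differentials induce flag-preserving maps
\[
  \delta_i\colon\pi^*E_i/\widetilde K_i\longrightarrow\widetilde K_{i-1}
  \qquad(i\geq1).
\]
Let the $s_j$ be the maps induced by the $\delta_i$ on the graded pieces,
with $\epsilon_j=(-1)^{i-1}$ when $s_j$ comes from $\delta_i$. They are
invertible outside $T$, because the $\delta_i$ are. Put
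$Q=\pi^*E_0/\widetilde K_0$. The graded pieces of the bundles $\pi^*E_i$
are exactly $Q$, the $A_j$ and the $A'_j$, so the Whitney formula
gives~\eqref{eq:split} in $\CH^*(Y)$.

Over $Y\setminus T$, choose flag-preserving connections on the
$\pi^*K_i$ for $i\geq0$, any connection on $\pi^*K_{-1}$, and smooth
splittings $\pi^*E_i\simeq\pi^*K_i\oplus\pi^*K_{i-1}$. The direct sum
connections preserve the flags and commute with the differentials. Glue
them to arbitrary flag-preserving connections over $W$, using a cutoff
function that equals $1$ near $T$ and has compact support in $W$. The
resulting family $\nabla'$ is compatible and preserves the flags. Give
the graded pieces the induced connections. Then the $s_j$ are parallel
outside the support of the cutoff. The curvature matrices of $\nabla'$
are block triangular, which gives~\eqref{eq:split} for Chern forms.
\end{proof}

The next statement is \cite[Theorem~3.6]{Barbassa}.

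\begin{theorem}\label{thm:ideal}
Let $\varphi\in(c_{q+1},c_{q+2},\ldots)$ be homogeneous of degree
$q<d\leq n$. Then $\Res_\varphi(\F)$ is the homology class of an element
$R\in\CH_{n-d}(S)_\C$ whose image in $\CH^d(X)_\C$ is $\varphi(N_\F)$.
If $\varphi$ has rational coefficients, so does $R$.
\end{theorem}

\begin{proof}
Regard $a_j$, $a'_j$ and $c_1(Q),\ldots,c_q(Q)$ as indeterminates, and
evaluate $\varphi$ on the right side of~\eqref{eq:split}. On setting
$a'_j=a_j$ for all $j$, the result becomes $\varphi(Q)$, which is zero
because $Q$ has rank $q$. Thus there are polynomials $P_j$ of degree
$d-1$, with rational coefficients if $\varphi$ has them, such that
\begin{equation}\label{eq:divide}
  \varphi(\pi^*E_\bullet)=\sum_j(a'_j-a_j)P_j ,
\end{equation}
both for Chow classes and for the Chern forms of Lemma~\ref{lem:split}.
The divisor $T_j$ of the section $s_j$ of $A'_j\otimes A_j^{-1}$ is
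supported on $T$ and has class $a'_j-a_j$. Set
\[
  R=\sum_j\pi_*\bigl(P_j\cap[T_j]\bigr)\in\CH_{n-d}(S)_\C .
\]
By~\eqref{eq:divide} and the projection formula, its image in
$\CH^d(X)_\C$ is $\varphi(N_\F)$.

Let $\nabla$ be a fitted family. All the families
$(1-t)\pi^*\nabla+t\nabla'$ commute with the differentials outside one
compact set $K\subset W$ containing $T$. View them as a single family on
$W\times[0,1]$. Over $(W\setminus K)\times[0,1]$ its Chern forms are those
of a connection of rank $q$, so $\varphi$ vanishes on them. Integration
along $[0,1]$ now shows that $\pi^*\varphi(\nabla)-\varphi(\nabla')$ is
the differential of a form with compact support in $W$. For a closed
$(2n-2d)$-form $\psi$ on $V$, we obtain
\[
  \int_V\varphi(\nabla)\wedge\psi
  =\int_W\varphi(\nabla')\wedge\pi^*\psi
  =\sum_j\int_W(a'_j-a_j)\wedge P_j\wedge\pi^*\psi
  =\sum_j\int_{T_j}P_j\wedge\pi^*\psi .
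\]
The last equality is Lemma~\ref{lem:PL}, which applies because $s_j$ is
parallel outside a compact set. The cycle class map commutes with Chern
classes and with proper pushforward \cite[\S19.1]{Fulton}, so the last
sum is the value of $\psi$ on the homology class of $R$.
By~\eqref{eq:def}, this class is $\Res_\varphi(\F)$.
\end{proof}

\subsection{The case of codimension one}

\begin{proof}[Proof of Theorem A]
The polynomial $\varphi$ is the sum of a multiple of $c_1^d$ and an
element of $(c_2,c_3,\ldots)$. Theorem~\ref{thm:ideal} applies to the
latter. For the former, write
$c_1(\nabla)^d=c_1(\nabla)^2\wedge c_1(\nabla)^{d-2}$ in~\eqref{eq:def},
as in \cite[(4.1)]{CS}. Together with~\eqref{eq:coeff}, this gives
\[
  \Res_{c_1^d}(\F)=\sum_Z\BB(\F,Z)\;c_1(\det N_\F)^{d-2}\cap[Z],
\]
which is the class of an algebraic cycle on $S$. It remains to take the
part of the cycle that lies on $S_\alpha$.
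\end{proof}

\section{The discrepancy of a closed rational one-form}

We keep the notation $\eta$, $D=\sum m_iD_i$ and $\lambda_i$ of the
introduction, and write $\F=\F_\eta$. For any closed meromorphic one-form
$\gamma$, we denote by $\Res(\gamma)$ the divisor whose coefficient along
a hypersurface is the integral of $\gamma/(\tpi)$ over a small loop
around it.

\subsection{The generic point of a zero or a pole}
Fix $i$, and let $x$ be a uniformizer of the discrete valuation ring
$\OO_{X,D_i}$. A rational form is \emph{regular along} $D_i$ if it is
regular at the generic point of $D_i$. It \emph{vanishes along} $D_i$ if
it is $x$ times such a form.

\begin{lemma}\label{lem:gamma}
The form $x^{m_i}\eta$ pulls back to zero on $D_i$. Moreover, there is a
closed rational one-form $\gamma_i$ on $X$ with the following properties.
\begin{enumerate}
\item The form $\gamma_i-m_i\,dx/x$ is regular along $D_i$.
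\item The form $\gamma_i\wedge x^{m_i}\eta$ vanishes along $D_i$.
\item The divisor $G_i=\Res(\gamma_i)$ equals $\lambda_i^{-1}\Res(\eta)$
if $m_i=1$, and is a rational multiple of a principal divisor if
$m_i\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=m_i$ and $\omega_0=x^m\eta$. This form is regular along $D_i$ and
does not vanish along it. Since $\eta$ is closed,
\[
  x\,d\omega_0=m\,dx\wedge\omega_0 .
\]
As $m\neq0$, the form $dx\wedge\omega_0$ vanishes along $D_i$. Now $dx$
is part of a basis of the free $\OO_{X,D_i}$-module of one-forms, so
\[
  \omega_0=u\,dx+x\alpha
\]
with $u$ a unit and $\alpha$ regular along $D_i$. This proves the first
assertion. Substituting in the previous equation gives
\begin{equation}\label{eq:closed}
  dx\wedge\bigl((1-m)\alpha-du\bigr)=-x\,d\alpha\equiv0\pmod x .
\end{equation}

If $m=1$, then~\eqref{eq:closed} says that $u$ is constant on $D_i$. This
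nonzero constant is the residue $\lambda_i$ of $\eta=u\,dx/x+\alpha$, and
$\gamma_i=\eta/\lambda_i$ has the three properties.

If $m\neq1$, put $g=ux^{1-m}\in\C(X)^*$ and
\[
  \gamma_i=\frac{m}{1-m}\,\frac{dg}{g}
  =m\,\frac{dx}{x}+\frac{m}{1-m}\,\frac{du}{u}.
\]
Then (1) holds, and $G_i=\frac{m}{1-m}\dv g$. Property (2) follows
from~\eqref{eq:closed}, because
\[
  \gamma_i\wedge\omega_0\equiv
  \frac{m}{1-m}\,dx\wedge\bigl((1-m)\alpha-du\bigr)\pmod x .\qedhere
\]
\end{proof}

The decomposition of $\omega_0$ used above is the classical one for
computing indices along an invariant hypersurface; compare
\cite{Brunella} and \cite[\S4]{FT}.

\subsection{The Baum--Bott cycle and the proof of Theorem B}
Let $s$ be the canonical rational section of $L=\OO_X(D)$, so that
$\dv s=D$. The map $v\mapsto\eta(v)s$ induces a morphism $N_\F\to L$ that
is an isomorphism in codimension one. It is therefore an isomorphism over
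$U$, and it identifies $\det N_\F$ with $L$. A fitted family $\nabla$ thus
induces a connection $\nabla^L$ on $L=\bigotimes_i(\det E_i)^{(-1)^i}$.
This connection is basic outside a compact subset of $V$, and its Chern
form is $\ell=c_1(\nabla)$.

In a local algebraic frame $e$ of $L$, write
\[
  s=fe,\qquad \omega=f\eta,\qquad \nabla^Le=-\beta\otimes e .
\]
The form $\omega$ is holomorphic and has no zeros on $U$. Where
$\nabla^L$ is basic, $\beta$ has type $(1,0)$ and
$v(\omega(w))-\beta(v)\omega(w)=\omega([v,w])$ for $v\in T_\F$ and
$w\in T_X$. In other words, the $(2,0)$-form $d\omega-\beta\wedge\omega$
is annihilated by every vector of the hyperplane $T_\F$, so it is zero.
Since $\eta$ is closed, we get
\begin{equation}\label{eq:basic}
  \beta\wedge\omega=d\omega=\frac{df}{f}\wedge\omega
  \qquad\text{where $\nabla^L$ is basic.}
\end{equation}

By Lemma~\ref{lem:gamma}(1), $D_i$ does not occur in $D-G_i$. The proper
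intersection $D_i\cdot(D-G_i)$ is therefore a well-defined cycle with
complex coefficients.

\begin{proposition}\label{prop:cycle}
As cycles of codimension two on $X$,
\[
  \sum_Z\BB(\F,Z)\,Z=\sum_i m_i\,D_i\cdot(D-G_i).
\]
\end{proposition}

\begin{proof}
Let $H$ be the union of $\Supp D$ and the polar sets of the $\gamma_i$,
with irreducible components $H_k$, and put $\Sigma=S\cup\Sing H$. Both
sides are combinations of the components of $\Sigma$ of codimension two.
Fix such a component $Z$ and a general point $p\in Z$. Choose a
coordinate ball $\Omega\subset X$ about $p$ on which $L$ has an algebraic
frame $e$ and each $H_k$ has a reduced equation $h_k$.

Let $\Ball\subset\Omega$ be a small closed ball about $p$ in a general
complex two-plane. It is transverse to $Z$ and meets $\Sigma$ only at
$p$. It is not contained in $H$, and its boundary is transverse to the
curve $H\cap\Ball$. Let $C_i$ be the divisor, possibly empty, cut on
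$\Ball$ by $D_i$. Take $V$ disjoint from $\partial\Ball$, so
that~\eqref{eq:basic} holds in a neighborhood of $\partial\Ball$ in $X$.

\smallskip
\emph{Step 1: reduction to the curves $C_i$.}
The surface $\Ball\cap V$ is closed in $V$, and $\ell^2$ is the compactly
supported Poincar\'e dual of the cycle~\eqref{eq:coeff}. So
$\int_\Ball\ell^2$ is the intersection number of $\Ball$ with that cycle,
namely $\BB(\F,Z)$.

Near $\partial\Ball$ and off $\Supp D$, equation~\eqref{eq:basic} shows
that $\nabla^Ls/s=df/f-\beta$ is a multiple of $\omega$. Differentiating
$d\omega=\beta\wedge\omega$ gives $d\beta\wedge\omega=0$. Hence
$(\nabla^Ls/s)\wedge\ell=0$ near $\partial\Ball$. We apply
Lemma~\ref{lem:PL} to the interior of $\Ball$ with $\psi=\ell$, and then
use~\eqref{eq:frame} and Stokes' theorem. The result is Brunella's formula
\begin{equation}\label{eq:brunella}
  \BB(\F,Z)=\int_\Ball\ell^2=\sum_i m_i\int_{C_i}\ell
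  =\sum_i\frac{m_i}{\tpi}\int_{\partial C_i}\beta .
\end{equation}

\smallskip
\emph{Step 2: replacing $\beta$ by a closed form.}
Fix $i$ with $C_i$ nonempty; the other indices contribute nothing to the
coefficient of $Z$ on either side. Let $H'$ be the union of the
components of $H$ other than $D_i$. The function $f/x^{m_i}$ is a unit of
$\OO_{X,D_i}$. By Lemma~\ref{lem:gamma}(1), the closed form
\[
  \sigma=\frac{df}{f}-\gamma_i
\]
is holomorphic on $\Omega\setminus H'$. Its residue divisor on $\Omega$ is
$D-G_i$. Since $\partial C_i$ avoids $\Sigma$, it lies in $U\setminus H'$
and in the smooth locus of $D_i$. Near $\partial C_i$,
equation~\eqref{eq:basic} gives
\[
  (\beta-\sigma)\wedge\omega=\gamma_i\wedge\omega ,
\]
and the right side is zero at the points of $D_i$ by
Lemma~\ref{lem:gamma}(2). At each point of $\partial C_i$, the covector
$\beta-\sigma$ is thus a multiple of $\omega$. As $\omega$ pulls back to
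zero on $D_i$, we may replace $\beta$ by $\sigma$ in the $i$th term
of~\eqref{eq:brunella}.

\smallskip
\emph{Step 3: the period of $\sigma$.}
Write $D-G_i=\sum_k\mu_kH_k$, the sum being over the components of $H'$.
Since $\Omega$ is simply connected, the first homology of
$\Omega\setminus H'$ is generated by small loops around smooth points of
$H'$. The closed form $\sigma-\sum_k\mu_k\,dh_k/h_k$ has integral zero on
these loops, hence on every cycle. Therefore
\[
  \frac1{\tpi}\int_{\partial C_i}\sigma
  =\sum_k\frac{\mu_k}{\tpi}\int_{\partial C_i}\frac{dh_k}{h_k}
  =\sum_k\mu_k\,(C_i\cdot H_k)_p ,
\]
by the argument principle on the normalization of each branch of $C_i$.
Because $\Ball$ is transverse to $Z$, the intersection number
$(C_i\cdot H_k)_p=(\Ball\cdot D_i\cdot H_k)_p$ is the multiplicity of $Z$
in $D_i\cdot H_k$. The last sum is thus the coefficient of $Z$ in
$D_i\cdot(D-G_i)$. Substituting in~\eqref{eq:brunella} completes the
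proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
We have $c_1(N_\F)=[D]=\sum_i m_i[D_i]$. Proposition~\ref{prop:cycle} and
Lemma~\ref{lem:gamma}(3) give
\[
  \Delta(\F)=\sum_i m_i[D_i]\cdot[G_i]
  =\sum_{m_i=1}\lambda_i^{-1}[D_i]\cdot\Res(\eta)
  =\Res(\eta)\cdot B_\eta .
\]
Put $X^\circ=X\setminus\Supp(\eta)_\infty$. Up to sign, the class of
$\Res(\eta)$ in $H^2(X,X^\circ;\C)$ is the coboundary of the class of
$\eta/(\tpi)$ in $H^1(X^\circ;\C)$. It therefore maps to zero in
$H^2(X;\C)$, which is the classical residue theorem. Since
$(\Pic(X)/\Pic^0(X))\otimes\C$ injects into $H^2(X;\C)$, the class of
$\Res(\eta)$ lies in $\Pic^0(X)_\C$. This gives the last assertion.
\end{proof}

\subsection{An example and the irregularity criterion}

\begin{example}
On $\PP^1\times\PP^1$, let
$\eta=\lambda_1\,dx/x+\lambda_2\,dy/y+d(x^{-k})$ with $k\geq1$ and
$\lambda_2\neq0$. Put $D_1=\{x=0\}$ and $D_2=\{y=0\}$. Near the origin,
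\[
  D=(k+1)D_1+D_2,\qquad G_1=(k+1)D_1,\qquad
  G_2=\frac{\lambda_1}{\lambda_2}D_1+D_2 .
\]
Proposition~\ref{prop:cycle} gives
$\BB(\F_\eta,0)=2(k+1)-\lambda_1/\lambda_2$. This agrees with the value
obtained in \cite[\S4.2]{Barbassa} from a degenerate Grothendieck residue.
\end{example}

For completeness we deduce Corollary~C, following \cite[\S4.3]{Barbassa}.

\begin{proof}[Proof of Corollary C]
If $h^1(X,\OO_X)=0$, then $\Pic^0(X)=0$ and Theorem~B applies. Otherwise,
choose a non-torsion $\Lambda\in\Pic^0(X)$ and a line bundle $M$ with $M$
and $M\otimes\Lambda$ very ample. Put $a=c_1(\Lambda)$ and $h=c_1(M)$.
Take distinct prime divisors $D_1\in|M\otimes\Lambda|$ and
$D_2,D_3\in|M|$, and a rational section $t$ of $\Lambda$ with divisor
$D_1+D_2-2D_3$. The bundle $\Lambda$ has a flat holomorphic connection
$\nabla$, and $\nabla t/t$ is a closed rational form with simple poles of
residues $1,1,-2$ along these divisors. By Theorem~B its discrepancy is
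$a^2+\frac32ah$. With $M^{\otimes2}$ in place of $M$ we get $a^2+3ah$.

If both classes were zero, then $ah^{n-1}$ would vanish in
$\CH_0(X)_\C$. This is impossible, since by the hard Lefschetz theorem
the map $\Pic^0(X)\to\operatorname{Alb}(X)$ given by intersection with
$h^{n-1}$ is an isogeny, and $\Lambda$ is not torsion.
\end{proof}

\section{Final remarks}

The variety $Y$ of Lemma~\ref{lem:split} dominates the Nash modification
used in \cite{Sertoz,BS,Barbassa}, and $Q$ is the pullback of its
tautological quotient. The additional flags reduce every localization to
that of a first Chern class. This is why Lemma~\ref{lem:PL} can take the
place of the comparison theorems.

Lemma~\ref{lem:gamma} explains why only the simple poles enter $B_\eta$.
Along a zero or a multiple pole, $\eta$ has the same leading term as the
exact form $dg/(1-m_i)$, and the rational function $g$ supplies a rational
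equivalence. Along a simple pole the primitive is a logarithm. The form
$\eta$ itself then takes the place of $dg/g$, and its residue divisor need
not be principal. The argument depends on having a closed defining form,
and it does not settle the conjecture of \cite[\S5]{Barbassa} that
$\Delta(\F)$ is algebraically trivial for every codimension-one foliation.

\end{document}
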